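\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Margulis asymptotics for CAT(0) spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count orbit points of lattices acting on CAT(0) spaces of arbitrary rank. For every lattice in a product of rank $1$ spaces, symmetric spaces and Euclidean buildings, the number of orbit points in a ball of radius $R$ is asymptotic to $c(R)R^{(r-1)/2}e^{hR}$, where $r$ is the rank and $c$ is periodic. For geodesically complete spaces, we determine exactly when $c$ is constant. The lattice may be irreducible or non-uniform, and the buildings may be exotic. By rank rigidity, the result applies to geometric actions on geodesically complete CAT(0) spaces that are irreducible or have no symmetric or Euclidean factor.
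\end{abstract}

\section{Introduction}

Let $\Gamma$ be a discrete group of isometries of a proper CAT(0) space $X$. The orbit counting problem asks for the asymptotic behavior of
\[
N(x,y;R)=\#\{\gamma\in\Gamma \mid d(x,\gamma y)\le R\}.
\]
Margulis proved that $N(x,y;R)\sim c\,e^{hR}$ for compact manifolds of negative curvature \cite{Margulis}. His theorem was extended to CAT($-1$) spaces by Roblin \cite{Roblin}, and to rank $1$ CAT(0) spaces by Link \cite{Link20}, after work of Ricks \cite{Ricks}; see also \cite{Wu} for manifolds. These extensions assume a finite Bowen-Margulis measure and a non-arithmetic length spectrum. The purpose of this paper is to solve the problem in higher rank.

For manifolds, the order of magnitude was found by G.~Knieper.

\begin{theorem*}\cite{Knieper}
Let $X$ be the universal cover of a compact nonpositively curved manifold of rank $r$ and volume entropy $h$, without Euclidean factor. For large $R$, the volume of a ball of radius $R$ lies between two positive multiples of $R^{(r-1)/2}e^{hR}$.
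\end{theorem*}

Leuzinger studied volume growth in Bruhat-Tits buildings \cite{Leuzinger}, and Link studied growth exponents in products of rank $1$ spaces \cite{Link10}. Asymptotic formulas are available for lattices in semisimple groups over local fields \cite{DRS,EM,GN}, where they come from the decay of matrix coefficients. In general, this tool is missing. An irreducible lattice in a product acts non-discretely on the factors, so the rank $1$ theorems above do not apply, and the isometry groups of the factors need not have the Howe-Moore property.

The answer also has to allow for oscillations. Let $X$ be the product of a line and a regular tree of valence $q+1$, and let $\Gamma$ act simply transitively on the vertices of this square complex. At a vertex,
\[
N(x,x;R)\sim \frac{q+1}{q}\sum_{1\le j\le R}2q^j\sqrt{R^2-j^2},
\]
which is asymptotic to $\sqrt R\,q^R$ times a nonconstant periodic function.

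We now describe our setting. A \emph{basic factor} is a proper CAT(0) space $X_i$ with a closed, cocompact, unimodular group of isometries $G_i$, of one of the following types.
\begin{itemize}
\item[(R)] $G_i$ contains two rank $1$ isometries with no common fixed point at infinity. We put $r_i=1$.
\item[(S)] $X_i$ is an irreducible symmetric space of noncompact type and rank $r_i$, and $G_i=\Isom(X_i)^0$.
\item[(B)] $X_i$ is a thick, locally finite, irreducible Euclidean building of dimension $r_i\ge2$, and $G_i$ consists of type-preserving automorphisms.
\end{itemize}
We consider products of $k\ge1$ basic factors with a Euclidean space of dimension $n\ge 0$,
\begin{equation}\label{setting}
X=\RR^n\times X_1\times\dots\times X_k,\qquad G=\Isom(\RR^n)\times G_1\times\dots\times G_k,
\end{equation}
and call $r=n+r_1+\dots+r_k$ the \emph{rank} of $X$.

Suppose that $X$ is geodesically complete. We call $X$ \emph{arithmetic} if every $X_i$ is a tree or of type (B), and the following numbers generate a discrete subgroup of $\RR$:
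\begin{itemize}
\item for each tree, its volume entropy times the distances between its branch points;
\item for each building, the numbers $\log q_t$, where $t$ is a translation in the affine Weyl group and $q_t$ is the number of chambers at Weyl distance $t$ from a given one.
\end{itemize}
For example, a product of regular trees of valences $p+1,q+1\ge3$ is arithmetic exactly when $\log p/\log q$ is rational.

\begin{theoremalpha}\label{thmA}
Let $X$ and $G$ be as in \eqref{setting}. If $r=1$, assume that $X$ is geodesically complete and is not a tree. There is $h>0$ such that, for every lattice $\Gamma$ in $G$ and all $x,y\in X$,
\[
N(x,y;R)\sim c(R)\,R^{(r-1)/2}e^{hR}\qquad(R\to+\infty),
\]
where $c$ is a positive, continuous, periodic function depending on $\Gamma,x,y$. If $X$ is geodesically complete, then $c$ is constant if and only if $X$ is not arithmetic, and in that case
\[
N(x,y;R)\sim\frac{\vol\{g\in G\mid d(x,gy)\le R\}}{\vol(G/\Gamma)}.
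\]
\end{theoremalpha}

The theorem covers, among others, irreducible lattices in products of hyperbolic buildings, Kac-Moody lattices of irreducible non-affine type (see \cite{CF} for their rank $1$ elements), and uniform lattices of exotic Euclidean buildings.

Our second result concerns spaces whose factors are not given in advance. An action is \emph{geometric} if it is isometric, properly discontinuous and cocompact. By Caprace and Monod \cite{CM}, a proper geodesically complete CAT(0) space with a geometric action splits as $M\times Y$, where $M$ is a nonpositively curved symmetric space, possibly with a Euclidean factor, and $\Isom(Y)$ is totally disconnected. We combine Theorem \ref{thmA} with the rank rigidity theorem in the recent preprint of Cavallucci, Lytchak and Stadler \cite{CLS}.

\begin{theoremalpha}\label{thmB}
Let $\Gamma$ act geometrically on a proper geodesically complete CAT(0) space $X=M\times Y$, which is neither a Euclidean space nor a tree. Assume that $Y$ admits a geometric action. Then $X$ is a product as in \eqref{setting}, and
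\[
N(x,y;R)\sim c(R)\,R^{(r-1)/2}e^{hR},
\]
where $c$ is positive, continuous and periodic, and is constant if and only if $X$ is not arithmetic. The measure of balls, for any nonzero $\Gamma$-invariant Radon measure on $X$, satisfies a formula of the same form, with a constant coefficient if $X$ is not arithmetic.
\end{theoremalpha}

The assumption on $Y$ is automatic if $X$ is irreducible, if $M$ is a point, or if $X$ is a Riemannian manifold. Theorem \ref{thmA} does not depend on \cite{CLS}.

We prove Theorem \ref{thmA} one factor at a time. Averages over large shells of $G_i$ act on $L^2(G/\Gamma)$, and we show that they converge weakly along a suitable group of radii. In rank $1$ this follows from Babillot's form of the Hopf argument \cite{Babillot}, carried out for non-discrete groups and vector-valued functions. For buildings we use products of averages over panels. An equicontinuity property makes the convergence strong, so the limits for the different factors can be multiplied.

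\section{Averages on the factors}

\subsection{Notation}

We refer to \cite{Ballmann,BH} for CAT(0) geometry. Until the end of Section \ref{sec:proofA}, we fix $X$ and $G$ as in \eqref{setting}, a lattice $\Gamma$ in $G$, and two points $x,y\in X$. Haar measures are denoted by $\vol$ or $\mathrm{d}g$. Let $\pi$ be the representation of $G$ on $\cH=L^2(G/\Gamma)$, and let $E_i$ be the orthogonal projection onto the $G_i$-invariant vectors. The index $0$ refers to the Euclidean factor. For $F\in L^1(G_i)$ we write $\pi(F)=\int F(g)\pi(g)\dd g$.

Each basic factor comes with a Euclidean vector space $\fa_i$ of dimension $r_i$ and a map $\kappa_i:G_i\to\fa_i$. In type (R), $\kappa_i(g)=d(x_i,gy_i)$. In types (S) and (B), $\kappa_i(g)$ is the vector distance from $x_i$ to $gy_i$, which lies in a closed Weyl chamber $\fa_i^+$. In all cases,
\begin{equation}\label{lipschitz}
|\kappa_i(g)|=d(x_i,gy_i),\qquad |\kappa_i(g'g)-\kappa_i(g)|\le d(x_i,g'x_i).
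\end{equation}
We say that $u\to\infty$ \emph{in the direction of} a nonzero vector $\theta$ if $|u|\to\infty$ and $u/|u|\to\theta/|\theta|$. This section is devoted to the following statement.

\begin{proposition}\label{factor}
For each $i\ge1$ there are a nonzero vector $\theta_i\in\fa_i$ and a closed cocompact subgroup $\Lambda_i\subset\fa_i$, both independent of $\Gamma,x,y$, and constants $C,c_i>0$ with the following properties.
\begin{enumerate}
\item[(i)] For all $u\in\fa_i$, we have $\vol\{g\in G_i\mid |\kappa_i(g)-u|\le1\}\le Ce^{\ip{\theta_i}{u}}$.
\item[(ii)] For $f\in C_c(\fa_i)$, the operators
\[
A_i(f,\lambda)=\int_{G_i}f(\kappa_i(g)-\lambda)\,e^{-\ip{\theta_i}{\kappa_i(g)}}\pi(g)\dd g
\]
converge strongly to an operator $L_i(f)$ when $\lambda\in\Lambda_i$ tends to infinity in the direction of $\theta_i$.
\item[(iii)] The mean of $L_i(f(\cdot-u))$ over $u\in\fa_i/\Lambda_i$ is $c_i\left(\int f\right)E_i$.
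\end{enumerate}
\end{proposition}

\subsection{Equicontinuity of the averages}

We first reduce (ii) to weak convergence. The Arzel\`a-Ascoli theorem is used in a similar way for horocycle averages in \cite{Coudene09} and \cite{Burniol}.

\begin{lemma}\label{ascoli}
Let $\mathcal F$ be a bounded subset of $L^1(G_i)$ such that $\|F(g^{-1}\cdot)-F\|_1\to0$ as $g\to1$, uniformly in $F\in\mathcal F$. Then $\{\pi(F)v\mid F\in\mathcal F\}$ is relatively compact in $\cH$ for every $v\in\cH$.
\end{lemma}

\begin{proof}
The operators $\pi(F)$ are uniformly bounded, so we may assume that $v\in C_c(G/\Gamma)$. Write an element of $G$ as $gg'$, with $g\in G_i$ and $g'$ in the product of the other factors. Since $g'$ commutes with $G_i$,
\[
\|\pi(gg')\pi(F)v-\pi(F)v\|_\infty\le\|F(g^{-1}\cdot)-F\|_1\|v\|_\infty+\|F\|_1\|\pi(g')v-v\|_\infty .
\]
The functions $\pi(F)v$ are therefore equicontinuous and uniformly bounded. Every sequence of them has a locally uniformly convergent subsequence, which converges in $L^2$ because $G/\Gamma$ has finite measure.
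\end{proof}

Once (i) is known, \eqref{lipschitz} shows that the densities defining $A_i(f,\lambda)$ satisfy the hypothesis of the lemma. A weakly convergent sequence in a compact subset of $\cH$ converges in norm. Hence \emph{it suffices to prove (ii) in the weak operator topology}.

For the rest of this section we drop the index $i$. Thus $X,G,x,y,E$ refer to a single factor, while $\pi$ is still the representation on $\cH$.

\subsection{The Bowen-Margulis measure of a rank 1 factor}

Suppose that $(X,G)$ is of type (R). A line has \emph{rank $1$} if it bounds no flat half-plane, and an isometry has rank $1$ if it translates such a line. Let $\cR\subset\partial X\times\partial X$ be the set of pairs of endpoints of rank $1$ lines, and let $\bar X=X\cup\partial X$. Fix $o\in X$. For $z\in X$ put $b_z(p)=d(p,z)-d(o,z)$. This extends continuously to $z\in\bar X$ by Busemann functions, and
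\[
b_{gz}(gp)=b_z(p)-b_z(g^{-1}o).
\]
We use two facts from \cite[Lemmas III.3.1 and III.3.3]{Ballmann}.
\begin{itemize}
\item[(F1)] Each pair in $\cR$ has a neighborhood in $\bar X\times\bar X$ whose pairs are joined by geodesics, and all these geodesics meet a fixed ball. In particular, $\cR$ is open in $\partial X\times\partial X$.
\item[(F2)] Let $\gamma$ be a rank $1$ isometry. Each of its fixed points $\gamma^\pm$ is joined to every other point of $\partial X$, and only by rank $1$ lines. Moreover, $\gamma^j\to\gamma^+$ locally uniformly on $\bar X\setminus\{\gamma^-\}$ as $j\to+\infty$.
\end{itemize}
The next lemma is standard; its first part is a case of $\pi$-convergence \cite{PS}. We include a proof because $G$ need not be discrete.

\begin{lemma}\label{dynamics}
Suppose that $g_jo\to\xi_0\in\partial X$ and $g_j^{-1}o\to\eta_0\in\partial X$. If a line joins $\eta_0$ to $\zeta$, then $g_j\zeta\to\xi_0$. Moreover, $G$ acts minimally on $\partial X$.
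\end{lemma}

\begin{proof}
Take $p$ on the line. The function $b_\zeta$ is convex on the segment from $g_j^{-1}o$ to $p$, and its increment over the last unit of length tends to $-1$. So its slope on the rest of the segment tends uniformly to $-1$. Applying $g_j$, we see that for every accumulation point $\zeta'$ of $g_j\zeta$, the function $b_{\zeta'}$ decreases at unit speed along the ray from $o$ to $\xi_0$. Hence $\zeta'=\xi_0$.

Let $\gamma_1,\gamma_2$ be the isometries in (R). By (F2), a nonempty closed invariant subset of $\partial X$ contains $\gamma_1^+$ and $\gamma_2^+$. By cocompactness, every $\xi_0\in\partial X$ arises from a sequence $g_j$ as above. One of $\gamma_1^+,\gamma_2^+$ is joined to $\eta_0$, so the subset contains $\xi_0$.
\end{proof}

Consequently, $\partial X$ is infinite and perfect, and the set $Z$ of fixed points of rank $1$ elements of $G$ is dense in it. By (F1) and (F2) we obtain:
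\begin{itemize}
\item[(F3)] For every finite set $S\subset\partial X$, the set of $\eta$ with $\{\eta\}\times S\subset\cR$ is open and nonempty. The set $\cR$ is dense in $\partial X\times\partial X$.
\end{itemize}

If a geodesic joins $z,z'\in\bar X$, the function $b_z+b_{z'}$ attains its minimum along this geodesic. We put $B(z,z')=-\min(b_z+b_{z'})$. By (F1), $B$ is continuous near $\cR$ in $\bar X\times\bar X$. We have
\begin{equation}\label{gromov}
B(z,\zeta)=d(o,z)-b_\zeta(z),\qquad B(g\eta,g\xi)=B(\eta,\xi)+b_\eta(g^{-1}o)+b_\xi(g^{-1}o)
\end{equation}
for $z\in X$, $\zeta\in\partial X$ and $(\eta,\xi)\in\cR$. Let $\Lambda$ be the closed subgroup of $\RR$ generated by the \emph{cross-ratios}
\[
B(\eta,\xi)-B(\eta,\xi')-B(\eta',\xi)+B(\eta',\xi'),\qquad\{\eta,\eta'\}\times\{\xi,\xi'\}\subset\cR.
\]
Taking $\{\eta,\eta'\}=\{\gamma^-,\gamma^+\}$ and $\xi'=\gamma\xi$ gives, up to sign, twice the translation length of $\gamma$. So $\Lambda\ne0$.

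Patterson's construction \cite{Patterson}, with the Poincar\'e series replaced by an integral over $G$ as in \cite{BM}, gives $\theta\ge0$ and a probability measure $\mu$ on $\partial X$ such that
\[
\frac{\mathrm{d}g_*\mu}{\mathrm{d}\mu}(\xi)=e^{-\theta b_\xi(go)}\qquad(g\in G).
\]
By minimality, $\mu$ has full support. By (F2) it cannot be invariant, so $\theta>0$.

As in \cite{Ricks}, we work on the space $\Omega=\cR\times\RR$ of lines up to parallelism. A parametrized rank $1$ line $\sigma$ \emph{represents} $(\eta,\xi,t)$ if it goes from $\eta$ to $\xi$ and $t=-b_\xi(\sigma(0))$. The action of $G$, the geodesic flow and the Bowen-Margulis measure are
\[
g(\eta,\xi,t)=(g\eta,g\xi,t+b_\xi(g^{-1}o)),\quad a_R(\eta,\xi,t)=(\eta,\xi,t+R),\quad
\mathrm{d}m=e^{\theta B(\eta,\xi)}\dd\mu(\eta)\dd\mu(\xi)\dd t.
\]
The two actions commute and preserve $m$. By (F1), the lines representing a compact subset of $\Omega$ have their origins in a bounded set. So $G$ acts properly on $\Omega$, and there is a continuous function $\chi\ge0$ with $\int\chi(g^{-1}\omega)\dd g=1$ for all $\omega$. If $F\ge0$ is $G$-invariant and $\psi\ge0$, Fubini's theorem and unimodularity give
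\begin{equation}\label{unfold}
\int\psi F\dd m=\int\chi(\omega)F(\omega)\Big(\int_G\psi(g^{-1}\omega)\dd g\Big)\dd m(\omega).
\end{equation}

The total mass $|m|=\int\chi\dd m$ is finite. Indeed, choose $\rho$ such that every point of $X$ is within $\rho-1$ of $Go$. Let $\psi$ be the indicator function of $\{B\le2\rho,\ |t|\le\rho\}$, which is integrable. If $\sigma$ represents $\omega$ and $d(go,\sigma(0))\le\rho$, then $\psi(g^{-1}\omega)=1$. So the inner integral in \eqref{unfold} is at least $\vol\{g\mid d(o,go)\le1\}>0$, and we take $F=1$.

\subsection{Convergence of the averages in rank 1}

For a real function $\varphi\in C_c(\Omega)$, extended by zero outside $\cR\times\RR$, we define its integrals along stable and unstable horospheres by
\[
\varphi^+(\xi,t)=\int\varphi(\eta,\xi,t)e^{\theta B(\eta,\xi)}\dd\mu(\eta),\qquad
\varphi^-(\eta,t)=\int\varphi(\eta,\xi,B(\eta,\xi)-t)e^{\theta B(\eta,\xi)}\dd\mu(\xi).
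\]
By (F3) and the compactness of $\partial X$, there is a nonnegative $\chi_0\in C_c(\cR)$ such that $\int\chi_0e^{\theta B}\dd\mu(\eta)=1$ for all $\xi$. Every $F\in C_c(\partial X\times\RR)$ therefore equals $(\chi_0F)^+$. By symmetry, $F$ is also of the form $\varphi^-$, with $\varphi\ge0$ if $F\ge0$.

For $\varphi,\psi\in C_c(\Omega)$, put
\[
J(g,R)=\int\varphi(g^{-1}a_R\omega)\psi(\omega)\dd m(\omega).
\]
The following lemma plays the role of the corridor estimates of \cite{Roblin,Link20}.

\begin{lemma}\label{kernel}
There is $\rho>0$ such that, for $R>0$, we have $J(g,R)=0$ unless $|d(o,go)-R|\le2\rho$. If $R_j\to+\infty$, $g_jo\to\xi_0$, $g_j^{-1}o\to\eta_0$ and $d(o,g_jo)-R_j\to s$, then
\[
e^{\theta d(o,g_jo)}J(g_j,R_j)\longrightarrow\int_\RR\psi^+(\xi_0,t)\,\varphi^-(\eta_0,s-t)\dd t.
\]
\end{lemma}

\begin{proof}
Choose $\rho$ so that all lines representing points of the supports of $\varphi$ and $\psi$ have their origins within $\rho$ of $o$. If the integrand of $J$ is nonzero at a point represented by $\sigma$, then
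\begin{equation}\label{passes}
d(\sigma(0),o)\le\rho,\qquad d(\sigma(R),go)\le\rho.
\end{equation}
This proves the first assertion.

Write $\ell=d(o,go)$ and substitute $\xi=g\zeta$. The Jacobian is $e^{-\theta b_\zeta(g^{-1}o)}$, and $b_\zeta(g^{-1}o)=\ell-B(g^{-1}o,\zeta)$ by \eqref{gromov}. Hence $e^{\theta\ell}J(g,R)$ is the integral, with respect to $\mathrm{d}\mu(\eta)\dd\mu(\zeta)\dd t$, of
\[
\psi(\eta,g\zeta,t)\,e^{\theta B(\eta,g\zeta)}\;
\varphi\big(g^{-1}\eta,\zeta,B(g^{-1}o,\zeta)+t+R-\ell\big)\,e^{\theta B(g^{-1}o,\zeta)}.
\]
Where this expression is nonzero, $t$, $B(\eta,g\zeta)$, $R-\ell$ and the last argument of $\varphi$ are bounded. Then so is $B(g^{-1}o,\zeta)$. By dominated convergence, it suffices to show that the expression tends pointwise to
\[
\psi(\eta,\xi_0,t)\,e^{\theta B(\eta,\xi_0)}\;\varphi\big(\eta_0,\zeta,B(\eta_0,\zeta)+t-s\big)\,e^{\theta B(\eta_0,\zeta)},
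\]
understood to be zero unless both $(\eta,\xi_0)$ and $(\eta_0,\zeta)$ lie in $\cR$.

If both pairs lie in $\cR$, Lemma \ref{dynamics} gives $g_j\zeta\to\xi_0$ and $g_j^{-1}\eta\to\eta_0$, and we conclude by continuity. Conversely, suppose that the expression is nonzero along a subsequence. Then \eqref{passes} forces $g_j\zeta\to\xi_0$ and $g_j^{-1}\eta\to\eta_0$ along it. Since the supports of $\varphi$ and $\psi$ are compact in $\Omega$, both pairs lie in $\cR$.
\end{proof}

Let $\cK$ be the Hilbert space of classes of measurable $G$-equivariant maps $\Phi:\Omega\to\cH$ with $\|\Phi\|^2=\int\chi\|\Phi(\omega)\|^2\dd m<\infty$. By \eqref{unfold}, this norm does not depend on $\chi$, so the operators $U_R\Phi=\Phi\circ a_R$ are unitary. For $\varphi\in C_c(\Omega)$ and $v\in\cH$, the formula
\[
[\varphi,v](\omega)=\int_G\varphi(g^{-1}\omega)\pi(g)v\dd g
\]
defines a bounded map, which belongs to $\cK$. As in \eqref{unfold},
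\begin{equation}\label{pairing}
\ip{\Psi}{[\psi,w]}=\int\psi(\omega)\ip{\Psi(\omega)}{w}\dd m(\omega)\qquad(\Psi\in\cK).
\end{equation}
It follows that the elements $[\varphi,v]$ span a dense subspace, that $U_R$ is strongly continuous, and that
\begin{equation}\label{correlation}
\ip{U_R[\varphi,v]}{[\psi,w]}=\int_GJ(g,R)\ip{\pi(g)v}{w}\dd g.
\end{equation}

\begin{proof}[Proof of Proposition \ref{factor} in type (R)]
\emph{Step 1: averages are correlations.} Let $f=f_1*f_2$ with $f_1,f_2\in C_c(\RR)$. Choose $\varphi,\psi$ such that
\[
\psi^+(\xi,t)=e^{-\theta b_\xi(x)}f_1(t+b_\xi(x)),\qquad
\varphi^-(\eta,t)=e^{-\theta b_\eta(y)}f_2(t+b_\eta(y)).
\]
For a sequence as in Lemma \ref{kernel},
\[
\kappa(g_j)-d(o,g_jo)=b_{g_jy}(x)+b_{g_j^{-1}o}(y)\longrightarrow b_{\xi_0}(x)+b_{\eta_0}(y).
\]
The lemma and the compactness of $\bar X$ thus give
\begin{equation}\label{uniform}
\sup_{g\in G}\;e^{\theta R}\,\big|J(g,R)-e^{-\theta\kappa(g)}f(\kappa(g)-R)\big|\xrightarrow[R\to+\infty]{}0.
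\end{equation}

First take $f_1,f_2,\varphi,\psi\ge0$ with $f>0$ on $[-1,1]$. Then $J\ge0$, and for large $R$ the function $e^{\theta R}J$ is bounded below by a positive constant on $\{|\kappa-R|\le1\}$. The left side of \eqref{correlation} is bounded in $R$. Taking for $v=w$ the constant function $1$, we obtain (i).

Both terms in \eqref{uniform} vanish unless $\kappa(g)-R$ lies in a fixed bounded set. So for arbitrary $f_1,f_2,v,w$, property (i) yields
\begin{equation}\label{compare}
\ip{A(f,R)v}{w}-\ip{U_R[\varphi,v]}{[\psi,w]}\xrightarrow[R\to+\infty]{}0.
\end{equation}

\emph{Step 2: the Hopf argument} (compare \cite{Babillot,Coudene07}). Let $\cN$ be the closed invariant subspace of those $\Phi\in\cK$ for which $U_R\Phi\to0$ weakly as $R\to+\infty$. This condition is equivalent to $\ip{U_R\Phi}{\Phi}\to0$, hence to weak convergence to $0$ as $R\to-\infty$. By Lemma \ref{kernel} and (i), the correlation \eqref{correlation} tends to $0$ whenever $\psi^+=0$ or $\varphi^-=0$. Therefore $[\psi,w]\in\cN$ as soon as $\psi^+=0$ or $\psi^-=0$.

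Let $\Psi\in\cN^\perp$ and put $\Psi_+(\xi,t)=\int\chi_0\Psi e^{\theta B}\dd\mu(\eta)$. For every $\psi\in C_c(\Omega)$ we have $(\psi-\chi_0\psi^+)^+=0$, so \eqref{pairing} gives $\int\psi\Psi\dd m=\int\psi\Psi_+\dd m$. The same reasoning applies to unstable horospheres. We get a map $\Psi_-$ such that, almost everywhere,
\[
\Psi(\eta,\xi,t)=\Psi_+(\xi,t)=\Psi_-(\eta,B(\eta,\xi)-t).
\]
By Fubini's theorem, there is a conull set $X'\subset\partial X$ with the following property. For $\xi,\xi'\in X'$ and almost every $\eta$ with $\{\eta\}\times\{\xi,\xi'\}\subset\cR$,
\begin{equation}\label{translate}
\Psi_+(\xi,\cdot)=\Psi_+\big(\xi',\cdot+B(\eta,\xi')-B(\eta,\xi)\big)\quad\text{in }L^1_{\mathrm{loc}}(\RR,\cH).
\end{equation}
Such points $\eta$ exist by (F3). So the functions $\Psi_+(\xi,\cdot)$, $\xi\in X'$, are translates of each other, and they have the same closed group of periods. Using \eqref{translate} for two points $\eta,\eta'$, we see that this group contains almost every cross-ratio. Since $B$ is continuous and $\mu$ has full support, it contains $\Lambda$. Hence $U_\lambda\Psi=\Psi$ for all $\lambda\in\Lambda$.

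It follows that $U_\lambda$ converges weakly to the orthogonal projection $P$ onto $\cN^\perp$ when $\lambda\to+\infty$ in $\Lambda$. With \eqref{compare}, this proves (ii) for $f=f_1*f_2$, and
\[
\ip{L(f(\cdot-u))v}{w}=\ip{U_uP[\varphi,v]}{[\psi,w]}.
\]

\emph{Step 3: the mean.} The mean of $U_uP$ over $\RR/\Lambda$ is the projection onto the flow-invariant elements of $\cK$. These lie in $\cN^\perp$, and \eqref{translate} shows that they are constant maps. As $|m|<\infty$, they are exactly the constant maps with value in $E\cH$. By \eqref{pairing}, the mean of the last displayed expression is
\[
\frac{\int\varphi\dd m\int\psi\dd m}{|m|}\ip{Ev}{w}
=\frac{\int e^{-\theta b_\xi(x)}\dd\mu(\xi)\int e^{-\theta b_\eta(y)}\dd\mu(\eta)}{|m|}\Big(\int f\Big)\ip{Ev}{w}.
\]
This is (iii). Finally, every $f\in C_c(\RR)$ is a uniform limit of convolutions supported in a fixed interval, so (i) extends (ii) and (iii) to all $f$.
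\end{proof}

\subsection{Rank 1 factors with discrete cross-ratios}

For discrete groups, the next result is due to Ricks \cite{Ricks}. We need it without that assumption.

\begin{proposition}\label{tree}
Let $(X,G)$ be of type (R), with $X$ geodesically complete. If $\Lambda\ne\RR$, then $X$ is a tree. If $X$ is a tree, $\Lambda$ is the closed group generated by the numbers $2d(p,q)$, where $p,q$ are branch points.
\end{proposition}

\begin{proof}
In a tree, the nonzero cross-ratios are exactly the numbers $\pm2d(p,q)$ for distinct branch points $p,q$. This gives the second assertion.

Suppose that $\Lambda=a\ZZ$ with $a>0$. Modulo $a$, the difference $B(\eta,\xi)-B(\eta,\xi')$ does not depend on $\eta$. By (F3), it is defined for all $\xi,\xi'$, is continuous, and satisfies the cocycle identity. So there are continuous maps $u,u':\partial X\to\RR/a\ZZ$ such that $B(\eta,\xi)\equiv u'(\eta)+u(\xi)$ on $\cR$. Define a continuous map on $X\times\partial X\times\partial X$ by
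\[
\Theta(p,\eta,\xi)=b_\eta(p)+b_\xi(p)+u'(\eta)+u(\xi)\in\RR/a\ZZ.
\]
It is $G$-invariant on $X\times\cR$ by \eqref{gromov}, hence everywhere.

If $\angle_p(\eta,\xi)=\pi$, then $\Theta(p,\eta,\xi)=0$. Indeed, there is a line $\sigma$ from $\eta$ to $\xi$ with $\sigma(0)=p$, and the claim is clear if $\sigma$ has rank $1$. In general, take the ray from $\sigma(-T)$ to a point of $Z$ close to $\xi$, and extend it backwards to a line. These lines have rank $1$ by (F2), and a sequence of them converges to $\sigma$.

Angles are upper semicontinuous and $G$ is cocompact, so $\Theta\to0$ uniformly as $\angle_p(\eta,\xi)\to\pi$. Choose $\varepsilon\in(0,\pi/2)$ such that $\Theta\in(-a/8,a/8)$ whenever $\angle_p(\eta,\xi)\ge\pi-\varepsilon$. We claim that
\begin{equation}\label{sign}
\angle_p(\eta,\xi)\ge\pi-\varepsilon\quad\Longrightarrow\quad\Theta(p,\eta,\xi)\in[0,a/8).
\end{equation}
By the first variation formula, the descending slope of the convex function $F=b_\eta+b_\xi$ at a point $q$ is $2\cos(\angle_q(\eta,\xi)/2)$. Follow the gradient curve of $F$ from $p$. Along it the slope does not increase, and the decrease of $F$ is the integral of the squared slope \cite{Mayer}. So the angle stays at least $\pi-\varepsilon$, and $\Theta$ stays in $(-a/8,a/8)$. Its representative in this interval differs from $F$ by a constant. Hence $F$ is bounded on the curve, the slope tends to $0$, and the angle tends to $\pi$. The representative therefore decreases to $0$, which proves \eqref{sign}.

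Now let $\angle_p(\xi,\xi')<\varepsilon$, and choose $\eta$ with $\angle_p(\eta,\xi)=\pi$. By \eqref{sign},
\[
b_{\xi'}(p)-b_\xi(p)+u(\xi')-u(\xi)=\Theta(p,\eta,\xi')-\Theta(p,\eta,\xi)\in[0,a/8).
\]
Exchanging $\xi$ and $\xi'$, we find that this quantity vanishes. The condition on the angle is open in $p$, so $b_{\xi'}-b_\xi$ is constant near $p$. Its derivative at $p$ towards $\xi$ is $1-\cos\angle_p(\xi,\xi')$, so the angle is $0$. Every segment extends to a ray, so all spaces of directions of $X$ are discrete. Thus $X$ has geometric dimension $1$, and it is a tree \cite{Kleiner}.
\end{proof}

\subsection{Symmetric spaces and buildings}

\begin{proof}[Proof of Proposition \ref{factor} in type (S)]
Take $\Lambda=\fa$ and $\theta=\sum m_\alpha\alpha$, the sum of the positive roots with multiplicities. This vector lies in the interior of $\fa^+$. The image of the Haar measure under $\kappa$ has density $c\prod(2\sinh\alpha(u))^{m_\alpha}$ on $\fa^+$, for some $c>0$. This is at most $ce^{\ip\theta u}$, and is equivalent to it when $u\to\infty$ in the direction of $\theta$. By the Howe-Moore theorem \cite{HM}, $\pi(g)\to E$ weakly as $g\to\infty$. So $A(f,\lambda)\to c(\int f)E$ weakly.
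\end{proof}

Suppose now that $(X,G)$ is of type (B). Let $(W,S)$ be the affine Coxeter system, $\mathcal C$ the set of chambers, and $\delta:\mathcal C\times\mathcal C\to W$ the Weyl distance. We use the following facts, for which we refer to \cite{Parkinson}. Every panel of type $s\in S$ lies in the same number $q_s+1\ge3$ of chambers, and conjugate generators have the same $q_s$. If $w=s_1\cdots s_l$ is reduced, there are $q_w=q_{s_1}\cdots q_{s_l}$ chambers at Weyl distance $w$ from a given one, and the operators
\[
P_w\Phi(C)=\frac1{q_w}\sum_{\delta(C,D)=w}\Phi(D)
\]
satisfy $P_w=P_{s_1}\cdots P_{s_l}$. The group $G$ has finitely many orbits on $\mathcal C$, and the stabilizers $G_C$ are compact and open.

Fix closed chambers $C_x\ni x$ and $C_y\ni y$, and put $G(w)=\{g\in G\mid\delta(C_x,gC_y)=w\}$. The proof of the next lemma is a variant of the argument of Amemiya and Ando for products of contractions \cite{AA}.

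\begin{lemma}\label{panels}
There is $\beta>0$ such that $q_w^{-1}\int_{G(w)}\pi(g)\dd g\to\beta E$ strongly as the length of $w$ tends to infinity.
\end{lemma}

\begin{proof}
Let $\cK$ now be the Hilbert space of equivariant maps $\Phi:\mathcal C\to\cH$, with
\[
\|\Phi\|^2=\sum_{C\in G\backslash\mathcal C}\frac{\|\Phi(C)\|^2}{\vol(G_C)}.
\]
This is well defined because $G$ is unimodular. Let $Q_s\Phi(C)$ be the mean of $\Phi$ over the $q_s+1$ chambers containing the $s$-panel of $C$. Then $(q_s+1)\ip{Q_s\Phi}{\Psi}$ is the sum of $\ip{\Phi(D)}{\Psi(C)}/\vol(G_C\cap G_D)$ over the orbits of pairs $(C,D)$ sharing an $s$-panel. So $Q_s$ is self-adjoint, and is an orthogonal projection. We have $P_s=Q_s-q_s^{-1}(1-Q_s)$, whence
\begin{equation}\label{loss}
\|\Phi\|^2-\|P_s\Phi\|^2\ge\tfrac34\|\Phi-Q_s\Phi\|^2,\qquad\|\Phi-P_s\Phi\|\le2\|\Phi-Q_s\Phi\|.
\end{equation}
The common fixed space $\cK_0$ of the $Q_s$ consists of the constant maps with value in $E\cH$. Every $P_w$ fixes $\cK_0$ pointwise and preserves $\cK_0^\perp$.

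Let $\Phi\in\cK_0^\perp$. For a chamber $C$, we can write $P_w\Phi(C)=\sum_D\pi(F_{w,D})\Phi(D)$, where $D$ runs over representatives of the orbits and $F_{w,D}$ is the indicator function of $\{g\mid\delta(C,gD)=w\}$ divided by $q_w\vol(G_D)$. These functions are left $G_C$-invariant and have integral at most $1$. By Lemma \ref{ascoli}, the set $\{P_w\Phi\mid w\in W\}$ is relatively compact.

Suppose that $\|P_w\Phi\|\ge\varepsilon>0$ for arbitrarily long reduced words $w=s_1\cdots s_l$. The vectors $\Phi_j=P_{s_j}\cdots P_{s_l}\Phi$ belong to this relatively compact set. Their norms are monotone in $j$ and lie in $[\varepsilon,\|\Phi\|]$. Every proper subset of $S$ generates a finite group, so there is $l_0$ such that any $l_0$ consecutive letters of a reduced word include all of $S$. When $l$ is large, there is a block of $l_0$ letters over which the squared norm changes as little as we wish. By \eqref{loss}, a vector $\Phi_j$ in this block is almost fixed by every $Q_s$. Passing to a limit, we get a nonzero vector in $\cK_0\cap\cK_0^\perp$, which is absurd. So $P_w$ converges strongly to the projection onto $\cK_0$.

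For $v\in\cH$, apply this to $\Phi(C)=\int_{\{gC_y=C\}}\pi(g)v\dd g$. We have $P_w\Phi(C_x)=q_w^{-1}\int_{G(w)}\pi(g)v\dd g$. The scalar product of $\Phi$ with a constant map $v'\in E\cH$ is $\ip v{v'}$. So the projection of $\Phi$ onto $\cK_0$ is $\beta Ev$, where $\beta^{-1}=\sum_{C\in G\backslash\mathcal C}\vol(G_C)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{factor} in type (B)]
Let $\Lambda\subset\fa$ be the lattice of translations in $W$. Let $C_0$ be the fundamental chamber of the model apartment, and $\bar x,\bar y\in C_0$ the points corresponding to $x,y$. On $G(w)$ the map $\kappa$ is constant. Its value $\kappa_w$ is the point of $\fa^+$ in the orbit of $w\bar y-\bar x$ under the finite Weyl group.

Give each wall the weight $\log q_s$, where $s$ is conjugate to the reflection in that wall. These weights are $W$-invariant, and $\log q_w$ is the total weight of the walls separating $C_0$ from $wC_0$. For each class $j$ of parallel walls, let $\nu_j$ be the unit normal that is nonnegative on $\fa^+$, and let $d_j>0$ be the mean weight per unit length in the direction $\nu_j$. Put $\theta=\sum d_j\nu_j$. A simple reflection reverses one $\nu_j$ and permutes the others, preserving the weights. So $\ip\theta{\nu_j}=d_j>0$ for the simple normals, and $\theta$ lies in the interior of $\fa^+$. Counting walls gives
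\[
\log q_w=\ip\theta{\kappa_w}+O(1),\qquad\log q_t=\ip\theta t\quad(t\in\Lambda\cap\fa^+).
\]
Since $\vol G(w)\le q_w\vol(G_{C_y})$, and a unit ball contains $\kappa_w$ for a bounded number of $w$, we get (i).

Let $\lambda\in\Lambda$, and suppose that $\kappa_w$ and $\kappa_w+\lambda$ both lie in $\fa^+$, farther than a fixed large constant from its boundary. Write $w\bar y-\bar x=\tau\kappa_w$ with $\tau$ in the finite Weyl group, and let $w'$ be $w$ followed by the translation $\tau\lambda$. Then $\kappa_{w'}=\kappa_w+\lambda$. For each class of walls, $wC_0$ and $w'C_0$ lie on the same side of $C_0$, so $q_{w'}=e^{\ip\theta\lambda}q_w$. The correspondence $w\mapsto w'$ is reversible. Therefore, far enough inside $\fa^+$, the measure
\[
\sum_{w\in W}q_we^{-\ip\theta{\kappa_w}}\delta_{\kappa_w}
\]
agrees with a nonzero $\Lambda$-periodic Radon measure $\varrho$. By Lemma \ref{panels}, $A(f,\lambda)\to\beta\big(\int f\dd\varrho\big)E$. This gives (ii) and (iii).
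\end{proof}

\section{Counting orbit points}

\subsection{Averages over balls}

We return to the product \eqref{setting}. Put $G'=\prod_{i\ge1}G_i$, $\fa=\bigoplus\fa_i$, $\kappa=(\kappa_i)$, $\theta=(\theta_i)$ and $\Lambda=\prod\Lambda_i$. Let
\[
h=|\theta|,\qquad e=\theta/h,
\]
and let $\Lambda_X$ be the closure of $\ip\Lambda e$ in $\RR$. This group is nontrivial. From now on we assume that $r\ge2$ or $\Lambda_X=\RR$. Define
\[
K(t)=\omega_{r-1}(2t)^{(r-1)/2}e^{-ht}\quad(t\ge0),\qquad K(t)=0\quad(t<0),
\]
where $\omega_{r-1}$ is the volume of the unit ball of $\RR^{r-1}$ and $\omega_0=1$.

\begin{proposition}\label{balls}
For every nonnegative $v\in\cH$, there is a $\Lambda_X$-invariant positive Radon measure $\bar M$ on $\RR$ such that
\[
R^{-(r-1)/2}e^{-hR}\int_{d(x,gy)\le R}\ip{\pi(g)v}{v}\dd g-(\bar M*K)(R)\xrightarrow[R\to+\infty]{}0.
\]
The mean density of $\bar M$ is $c_1\cdots c_k\,(\int v)^2/\vol(G/\Gamma)$. Its support is contained in the closure of $\ip{\kappa(G')}{e}+\Lambda_X$.
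\end{proposition}

\begin{proof}
Let $M_0$ be the image under $\kappa$ of the measure $e^{-\ip\theta{\kappa(g')}}\ip{\pi(g')E_0v}{v}\dd g'$ on $G'$. It is positive, and its mass on unit balls is bounded by Proposition \ref{factor}(i). For $f=f_1\otimes\dots\otimes f_k$,
\[
\int f(u-\lambda)\dd M_0(u)=\ip{A_1(f_1,\lambda_1)\cdots A_k(f_k,\lambda_k)E_0v}{v}.
\]
When $\lambda\in\Lambda$ tends to infinity in the direction of $\theta$, each $\lambda_i$ does so in the direction of $\theta_i$. The operators are uniformly bounded and converge strongly, so their product converges. Hence the translates of $M_0$ by $-\lambda$ converge vaguely to a $\Lambda$-invariant measure $M_\infty$. The product $E_0E_1\cdots E_k$ is the projection onto the constants, so $M_\infty$ has the stated mean density by Proposition \ref{factor}(iii).

Write the points of $\fa$ as $se+w$, with $w\in e^\perp$. Average the translates of $M_\infty$ over the closure of the image of $e^\perp$ in the torus $\fa/\Lambda$. The result is invariant under $e^\perp$ and $\Lambda$, so it has the form $\mathrm{d}\bar M(s)\dd w$, with $\bar M$ invariant under $\Lambda_X$. This measure $\bar M$ has the stated mean density and support.

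Let $d'=\dim e^\perp$. We claim that, for $F_1\in C_c(\RR)$ and $F_2\in C_c(e^\perp)$,
\begin{equation}\label{slab}
R^{-d'/2}\int F_1(s-R)F_2\Big(\frac w{\sqrt R}\Big)\dd M_0=\int F_2\dd w\int F_1(s-R)\dd\bar M(s)+o(1).
\end{equation}
Choose $\chi_1\in C_c(e^\perp)$ of integral $1$. With an error $o(1)$, we may replace $F_2(w/\sqrt R)$ by $\int\chi_1(w-w')F_2(w'/\sqrt R)\dd w'$. The points $Re+w'$ involved tend to infinity in the direction of $\theta$, and they stay at bounded distance from $\Lambda$. So the left side of \eqref{slab} is
\[
R^{-d'/2}\int F_2\Big(\frac{w'}{\sqrt R}\Big)H(Re+w')\dd w'+o(1),\qquad H(u)=\int(F_1\otimes\chi_1)(u'-u)\dd M_\infty(u').
\]
The function $H$ is continuous on $\fa/\Lambda$. Approximate it uniformly by trigonometric polynomials. By the Riemann-Lebesgue lemma, only the characters that are trivial on $e^\perp$ contribute in the limit. This proves \eqref{slab}.

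Next we treat the Euclidean factor. Write $G_0$ as the semidirect product of the translations and the stabilizer of $y_0$, with the Lebesgue measure on the first and the Haar probability on the second. Put $z(g_0)=g_0y_0-x_0$. For $F_3\in C_c(\RR^n)$, the spectral theorem for the translations gives
\begin{equation}\label{euclid}
R^{-n/2}\int_{G_0}F_3\Big(\frac{z(g_0)}{\sqrt R}\Big)\pi(g_0)\dd g_0\longrightarrow\Big(\int F_3\Big)E_0\quad\text{strongly}.
\end{equation}

For $g=(g_0,g')$ with $\kappa(g')=se+w$, put
\[
t=s-R,\qquad p=(w,z(g_0))/\sqrt R\in e^\perp\times\RR^n=\RR^{r-1}.
\]
Let $\nu_R$ be the image of $R^{-(r-1)/2}e^{-hR}\ip{\pi(g)v}{v}\dd g$ under $g\mapsto(t,p)$. The integral of $e^{-ht}F_1\otimes F_2\otimes F_3$ against $\nu_R$ is a matrix coefficient of a product of two operators. One is that of \eqref{euclid}, and the other is uniformly bounded by Proposition \ref{factor}(i). So this integral is $\int F_3$ times the left side of \eqref{slab}, up to $o(1)$. Consequently, if $R\to+\infty$ and $R\to R_*$ modulo $\Lambda_X$, then $\nu_R$ converges vaguely to
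\[
\mathrm{d}\nu=e^{ht}\dd\bar M(t+R_*)\dd p.
\]

The condition $d(x,gy)\le R$ reads
\[
t+\frac{t^2}{2R}+\frac{|p|^2}{2}\le0.
\]
By Proposition \ref{factor}(i), the part of this region where $-j-1\le t\le-j$ has $\nu_R$-measure $O((j+1)^{(r-1)/2}e^{-hj})$, uniformly in $R\ge1$. So no mass escapes. The paraboloid $t+|p|^2/2=0$ is $\nu$-negligible: this follows from Fubini's theorem if $r\ge2$, and otherwise $\bar M$ is a multiple of the Lebesgue measure. The $\nu_R$-measure of the region therefore tends to
\[
\nu\{t+|p|^2/2\le0\}=(\bar M*K)(R_*).
\]
The function $\bar M*K$ is continuous and $\RR/\Lambda_X$ is compact, so the proposition follows.
\end{proof}

\subsection{Lattices in products}\label{sec:proofA}

We now pass from matrix coefficients to lattice points, by the smoothing argument of \cite{EM}.

\begin{theorem}\label{counting}
Let $\Gamma$ be a lattice in the group $G$ of \eqref{setting}, and assume that $r\ge2$ or $\Lambda_X=\RR$. There is a nonzero $\Lambda_X$-invariant positive Radon measure $\bar M$, supported in the closure of $\ip{\kappa(G')}{e}+\Lambda_X$, such that
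\[
N(x,y;R)\sim(\bar M*K)(R)\,R^{(r-1)/2}e^{hR}.
\]
If $\Lambda_X=\RR$, then $\bar M*K$ is constant and $N(x,y;R)\sim\vol\{g\mid d(x,gy)\le R\}/\vol(G/\Gamma)$.
\end{theorem}

\begin{proof}
Let $\chi_\varepsilon\in C_c(G)$ be nonnegative, of integral $1$, and supported on elements that move $x$ and $y$ by at most $\varepsilon$. Put $v_\varepsilon(g\Gamma)=\sum_\gamma\chi_\varepsilon(g\gamma)$, so that $\int v_\varepsilon=1$. Unfolding gives
\[
I_\varepsilon(R):=\int_{d(x,gy)\le R}\ip{\pi(g)v_\varepsilon}{v_\varepsilon}\dd g
=\iint\chi_\varepsilon(g_1)\chi_\varepsilon(g_2)\,N(g_1^{-1}x,g_2^{-1}y;R)\dd g_1\dd g_2.
\]
Hence
\begin{equation}\label{sandwich}
I_\varepsilon(R-2\varepsilon)\le N(x,y;R)\le I_\varepsilon(R+2\varepsilon).
\end{equation}

Let $\bar M_\varepsilon$ be the measure given by Proposition \ref{balls} for $v_\varepsilon$. Its mean density is positive and independent of $\varepsilon$. If $\Lambda_X=\RR$, all the $\bar M_\varepsilon$ are the same multiple $\bar M$ of the Lebesgue measure. Otherwise, we view them as measures of fixed mass on the circle $\RR/\Lambda_X$, and take a weak limit $\bar M$ along a sequence $\varepsilon\to0$. In that case $r\ge2$, so the periodization of $K$ is continuous. In both cases, $\bar M_\varepsilon*K$ converges uniformly along the sequence to the positive continuous function $\bar M*K$. Letting $R\to+\infty$ and then $\varepsilon\to0$ in \eqref{sandwich} gives the formula.

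For the last assertion, compare this formula with Proposition \ref{balls} for $v=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $r=1$, the assumption and Proposition \ref{tree} give $\Lambda_X=\RR$. So Theorem \ref{counting} always applies, with $c=\bar M*K$.

Suppose that $X$ is geodesically complete. The group $h\Lambda_X$ is the closure of $\sum_i\ip{\theta_i}{\Lambda_i}$. The summand $\ip{\theta_i}{\Lambda_i}$ is $\RR$ in type (S), and also in type (R) unless $X_i$ is a tree. For a tree, Proposition \ref{factor} shows that $\theta_i$ is the volume entropy, and $\Lambda_i$ is given by Proposition \ref{tree}. In type (B), the summand is generated by the numbers $\log q_t$. So $\Lambda_X=\RR$ exactly when $X$ is not arithmetic.

It remains to see that $c$ is not constant when $X$ is arithmetic. Each $\kappa_i(G_i)$ is then contained in finitely many cosets of $\Lambda_i$. For a building, this follows from the formula for $\kappa_w$. For a tree, the distances between branch points lie in $\frac12\Lambda_i$, and the distances from $x_i$ and $gy_i$ to the ends of their edges take finitely many values. So $\bar M$ is purely atomic, and it has a nonzero Fourier coefficient at some nonzero frequency. The Fourier transform of $K$ is a multiple of $(h+i\tau)^{-(r+1)/2}$, which never vanishes. Hence $\bar M*K$ is not constant.
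\end{proof}

\subsection{Geometric actions}

We use rank rigidity in the following form.

\begin{theorem*}\cite{CLS}
Let a group act geometrically on a proper geodesically complete CAT(0) space that is not a point. Then either the group contains a rank $1$ isometry, or the space is a nontrivial product, a symmetric space of higher rank, or a Euclidean building of dimension at least $2$.
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{thmB}]
The space $X$ has finite dimension. By the de Rham decomposition theorem \cite{FL}, $Y$ is a product of irreducible spaces $Y_j$, and the isometries preserving each factor have finite index, both in $\Isom(Y)$ and in $\Isom(X)$. Each $\Isom(Y_j)$ is totally disconnected, so it contains a compact open subgroup $V_j$, and $Y_j$ is neither a line nor a symmetric space.

By assumption, $\prod_j\Isom(Y_j)$ contains a uniform lattice. Its intersection with the open subgroup $\Isom(Y_j)\times\prod_{l\ne j}V_l$ is a uniform lattice of that subgroup, so it acts geometrically on $Y_j$. We apply rank rigidity to this action.

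Suppose first that there is a rank $1$ isometry. Since $Y_j$ is geodesically complete and is not a line, $\partial Y_j$ has more than two points, so it is infinite by (F2). A discrete group with a rank $1$ element and infinite limit set contains two rank $1$ elements with no common fixed point (see \cite[Section 3]{Link20}). Otherwise, $Y_j$ is an irreducible Euclidean building. Being proper and cocompact, it has a canonical thick, locally finite simplicial structure (\cite[Section 4.9]{KL}, \cite[Section 2.3.2]{Leeb}), and its type-preserving automorphisms have finite index in $\Isom(Y_j)$. In both cases $\Isom(Y_j)$ contains a lattice, so it is unimodular. Thus $Y_j$ is a basic factor of type (R) or (B).

It follows that $\Isom(X)$ has an open subgroup $G$ of finite index as in \eqref{setting}. The action of $\Gamma$ has finite kernel, so we may assume that it is faithful. Write $\Gamma=\bigsqcup_l(\Gamma\cap G)\gamma_l$. Then $N(x,y;R)$ is the finite sum of the counting functions of $\Gamma\cap G$ for the pairs $(x,\gamma_ly)$, and we apply Theorem \ref{thmA} to each term. If $X$ is arithmetic, the sum of the corresponding measures $\bar M$ is still purely atomic, so $c$ is not constant.

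Finally, let $\nu$ be a nonzero invariant Radon measure on $X$. Choose a nonnegative $\chi\in C_c(X)$ with $\sum_\gamma\chi\circ\gamma=1$. The closed ball of center $x$ and radius $R$ has measure
\[
\int\chi(y)N(x,y;R)\dd\nu(y).
\]
We have $N(x,y;R)\le N(x,x;R+d(x,y))$, and $\Lambda_X$ does not depend on $y$. The last assertion follows by dominated convergence.
\end{proof}

\subsection{Final remark}

Theorem \ref{thmB} leaves out the geometric actions on $M\times Y$ for which both factors are nontrivial and $Y$ has no geometric action of its own. The assumption on $Y$ is used only to apply rank rigidity to its irreducible factors. Theorem \ref{thmA} settles these cases too whenever those factors are known to be of type (R) or (B). Our compactness arguments give no rate of convergence.

\end{document}
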